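# A direct proof of Frey's characterization of partitioned assemblies and realizability toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frey characterized the categories of partitioned assemblies, and the realizability toposes, over partial combinatory algebras. We give a short proof of both theorems. Application is obtained by descending one weak evaluation map to the generic object. It has a currying property from which both combinatory completeness and the required equivalence follow in a few lines. No combinatory objects, indexed preorders or 2-categories are used, and the algebra is reconstructed without any coding of tuples.

## 1. The theorems

For possibly undefined expressions, $s\preceq t$ means that if $s$ is defined, then so is $t$ and they are equal. An equation asserts that both sides are defined.

A *partial combinatory algebra* (PCA) is a set $A$ with a partial binary operation, written $a\cdot b$ or $ab$ and associated to the left, with the following property. For every term $t(x_0,\dots,x_n)$ built from variables, elements of $A$ and application, there is an $e\in A$ such that, for all $a_0,\dots,a_n\in A$,

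$$e\,a_0\cdots a_{n-1}\ \text{ is defined},\qquad t(a_0,\dots,a_n)\preceq e\,a_0\cdots a_n .$$

We write $\lambda x_0\dots x_n.\,t$ for such an $e$. This is the definition used in [F19].

A *partitioned assembly* is a set $I$ with a function $\varphi:I\to A$. We call $\varphi(i)$ the *name* of $i$. A morphism $(I,\varphi)\to(J,\psi)$ is a function $f:I\to J$ that is *tracked* by some $r\in A$, meaning that $r\cdot\varphi(i)=\psi(fi)$ for all $i$. These form the category $\mathbf{PAsm}(A)$. The realizability topos over $A$ [HJP] is denoted $\mathbf{RT}(A)$.

A locally small category $\mathcal C$ with finite limits is *local* if $\Gamma=\mathcal C(1,-):\mathcal C\to\mathbf{Set}$ has a right adjoint $\nabla$. It is *well-pointed* if $\Gamma$ is faithful. Let $\eta$ be the unit of the adjunction, and call the elements of $\Gamma X$ the *points* of $X$.

- A morphism $c:X\to Y$ is *closed* if the naturality square $\eta_Y\circ c=\nabla\Gamma c\circ\eta_X$ is a pullback.
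- An object $G$ is *separated* if $\eta_G$ is monic.
- $G$ is *generic* if every object has a closed morphism to $G$.
- $G$ is *discrete* if, for every closed $e:Y\to X$ with $\Gamma e$ surjective, every morphism $Y\to G$ factors uniquely through $e$.

A *weak dependent product* of $b:B\to J$ along $u:J\to I$ is an object $W$ over $I$ with a morphism $\varepsilon:W\times_IJ\to B$ over $J$ such that, for every $Z$ over $I$, every morphism $Z\times_IJ\to B$ over $J$ equals $\varepsilon\circ(h\times_IJ)$ for some $h:Z\to W$ over $I$. A finite-limit category in which these always exist is *weakly locally cartesian closed* (w.l.c.c.).

**Theorem A** ([F19, Theorem 3.8]). *A category is equivalent to $\mathbf{PAsm}(A)$ for some PCA $A$ if and only if it is w.l.c.c., well-pointed and local, and has a discrete generic object.*

**Theorem B** ([F19, Theorem 4.6]). *A locally small category $\mathcal X$ is equivalent to $\mathbf{RT}(A)$ for some PCA $A$ if and only if:*

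1. *$\mathcal X$ is exact and locally cartesian closed;*
2. *$\mathcal X$ has enough projectives, and they are closed under finite limits;*
3. *$\Gamma:\mathcal X\to\mathbf{Set}$ has a right adjoint with projective values;*
4. *there is a discrete, separated, projective object $G$ that receives a closed morphism from every projective.*

Here "projective" means regular projective. As in [F19], Theorem B assumes the axiom of choice.

## 2. Earlier proofs, and what is new

Both theorems are Frey's. His proof adapts work of Hofstra [H]. It passes from the category to an indexed preorder, then to a discrete combinatory object (DCO), and finally to a PCA, translating the hypotheses at each stage. Fibrational versions appear in [F14, F24].

Stekelenburg [S, Lemma 4.2.3] treats an early form of the topos axioms more directly. He forms an exponential over $\nabla\mathcal P(\Gamma G)$, shows that it is discrete using closure of discrete objects under exponentials, and covers it by an object with a closed map to $G$. The hypotheses of Theorem A do not provide such exponentials.

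**The contribution here is a shorter proof.** Its main step is to take an arbitrary weak evaluation map $W\times G\rightharpoonup G$ and descend it along a closed map $W\times G\to G\times G$. Only the codomain $G$ has to be discrete, so nothing needs to be proved about function spaces. The result is an application map inside the given category, for which currying holds with arbitrary parameters (Lemma 2). This gives the following savings.

| In [F19] | Here |
|---|---|
| DCOs, their embedding in indexed preorders, and its image (Proposition 2.4) | Lemma 1 |
| Cartesian, shallow and functionally complete DCOs (Lemmas 2.6, 2.9, 2.12) | Not needed |
| Combinatory completeness through coded tuples (Lemma 2.14) | Iteration of Lemma 2 |
| An indexed preorder, its smallness, and its total category (Proposition 3.6) | One comparison of hom-sets |
| Extraction of a universal function from realizers (Proposition 3.7) | Lemma 2, with no realizers |
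| The theorem of Carboni and Rosolini [CR], and a pushout argument (Lemma 4.5) | Short direct arguments in §6 |

Several ingredients are borrowed. Indexing domains of definition by an object $\nabla I$ occurs in [S] and [F19]. The image factorization in Lemma 1 occurs in [F19, Proposition 2.4]. Lemma 2 is a lax form of the defining property of a Turing object, from which combinatory completeness is customarily derived by iteration [CH]. Testing discreteness on objects $\nabla I$ goes back to [HRR].

Our proof of Theorem A uses no outside results. For Theorem B we quote three classical background facts, stated in §6.

## 3. Morphisms as functions

In a local category, $\eta_Y\circ f$ is the adjoint transpose of $\Gamma f$. So $Y$ is separated exactly when morphisms into $Y$ are determined by their effect on points. If $G$ is generic, every $\eta_X$ is a pullback of $\eta_G$. Hence:

**(P0)** A local category with a generic object $G$ is well-pointed if and only if $G$ is separated.

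In particular, Theorem A also gives the variant [F19, Corollary 3.9].

Now let $\mathcal C$ be well-pointed and local. We identify a morphism with its function on points, so it makes sense to ask whether a given function *is* a morphism. Constant functions are morphisms, since they factor through $1$. Finite limits have the expected points, since $\Gamma$ preserves them. We identify $\Gamma\nabla I$ with $I$ by the counit, which is the bijection $\mathcal C(1,\nabla I)\cong\mathbf{Set}(\Gamma1,I)\cong I$. Then $\eta$ is the identity on points, and the adjunction reads:

**(P1)** Every function $\Gamma X\to I$ is a morphism $X\to\nabla I$.

Given $c:X\to Y$, a cone with vertex $Z$ over $\nabla\Gamma X\to\nabla\Gamma Y\leftarrow Y$ is therefore just a function $g:\Gamma Z\to\Gamma X$ such that $cg$ is a morphism. Thus:

**(P2)** A morphism $c:X\to Y$ is closed if and only if every function $g:\Gamma Z\to\Gamma X$ for which $cg$ is a morphism is itself a morphism.

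For a function $\varphi:I\to\Gamma Y$, let $\varphi^*Y$ be the pullback of $\eta_Y$ along $\nabla\varphi$. Its set of points is $I$, and $\varphi:\varphi^*Y\to Y$ is closed. By definition, $X\cong c^*Y$ whenever $c:X\to Y$ is closed.

Taking $\varphi$ to be an inclusion, we regard every subset of $\Gamma Y$ as an object. By (P2), a morphism into the subset is just a morphism into $Y$ with values in it. Also by (P2), if $c:X\to Y$ is closed, then so are $c\times\mathrm{id}_Z$ and every restriction $S\to c(S)$.

A *partial morphism* $X\rightharpoonup Y$ is a morphism from a subset of $\Gamma X$ to $Y$. Composites $x\mapsto g(fx)$ and pairs $x\mapsto(fx,gx)$ of partial morphisms are partial morphisms: restricted to the set where they are defined, they are composites and pairs of morphisms.

## 4. Theorem A: the conditions are sufficient

Let $\mathcal C$ be w.l.c.c., well-pointed and local, with a discrete generic object $G$. Put $A=\Gamma G$.

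**Lemma 1 (descent).** *For every closed $c:X\to Y$ and every $f:X\rightharpoonup G$, there is a $g:Y\rightharpoonup G$ with $f(x)\preceq g(cx)$ for all $x$.*

*Proof.* Let $S$ be the domain of $f$. The restriction $S\to c(S)$ is closed and surjective on points. Since $G$ is discrete, $f$ factors through it. ∎

**Lemma 2 (currying).** *There is a partial morphism $\cdot:G\times G\rightharpoonup G$ such that, for every $f:X\times G\rightharpoonup G$, some total morphism $\hat f:X\to G$ satisfies*

$$f(x,a)\preceq \hat f(x)\cdot a\qquad\text{for all }x,a.$$

*Proof.* Let $P=\nabla\mathcal P(A)$, where $\mathcal P(A)$ is the power set, and let

$$M=\{(U,a): a\in U\}\subseteq P\times G.$$

The pullback of the projection $M\to P$ along a morphism $d:X\to P$ is

$$X_d=\{(x,a):a\in d(x)\}\subseteq X\times G.$$

By (P1), *every* subset of $X\times G$ is of this form.

Take a weak dependent product $\delta:W\to P$ of the projection $M\times G\to M$ along $M\to P$. A morphism $X_d\to M\times G$ over $M$ is the same as a morphism $X_d\to G$. So we obtain $\mathrm{ev}:W\times G\rightharpoonup G$, with domain $W_\delta$, such that every $f:X\times G\rightharpoonup G$ satisfies

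$$f(x,a)\preceq\mathrm{ev}(hx,a)$$

for some morphism $h:X\to W$.

Choose a closed $c:W\to G$. Lemma 1, applied to $\mathrm{ev}$ and the closed morphism $c\times\mathrm{id}_G$, gives a partial morphism $\cdot:G\times G\rightharpoonup G$ with

$$\mathrm{ev}(w,a)\preceq c(w)\cdot a .$$

Put $\hat f=c\circ h$. ∎

**$(A,\cdot)$ is a PCA.** A term $t(x_0,\dots,x_n)$ is built from projections, constants and $\cdot$ by pairing and composition. So it defines a partial morphism $t_{n+1}:G^{n+1}\rightharpoonup G$. For $i=n,\dots,0$, Lemma 2 gives total morphisms $t_i=\widehat{t_{i+1}}:G^i\to G$ with

$$t_{i+1}(a_0,\dots,a_i)\preceq t_i(a_0,\dots,a_{i-1})\cdot a_i .$$

The last of these, $t_0:1\to G$, is an element $e\in A$. Since $t_1,\dots,t_n$ are total, $e\,a_0\cdots a_{n-1}$ is defined and equals $t_n(a_0,\dots,a_{n-1})$. Hence $t(a_0,\dots,a_n)\preceq e\,a_0\cdots a_n$.

**$\mathbf{PAsm}(A)\simeq\mathcal C$.** For partitioned assemblies $(I,\varphi)$, $(J,\psi)$ and a function $f:I\to J$, the following are equivalent:

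- (a) $f$ is a morphism $\varphi^*G\to\psi^*G$;
- (b) $\psi f$ is a morphism $\varphi^*G\to G$;
- (c) there is an $r\in A$ with $\psi(fi)=r\cdot\varphi(i)$ for all $i$.

Indeed, (a)⇔(b) is (P2). Given (b), Lemma 1 yields $g:G\rightharpoonup G$ with $\psi(fi)=g(\varphi i)$, and Lemma 2 with $X=1$ yields $r$ with $g(a)\preceq r\cdot a$. This proves (c). Given (c), $\psi f$ is an everywhere defined composite of partial morphisms, which proves (b).

So $(I,\varphi)\mapsto\varphi^*G$, $f\mapsto f$ is a full and faithful functor. It is essentially surjective because $G$ is generic. ∎

## 5. Theorem A: the conditions are necessary

This direction is a standard verification, included for completeness. The conditions are invariant under equivalence, so we check them in $\mathbf{PAsm}(A)$. Write $|x|$ for the name of an element $x$. Put

$$\mathsf k=\lambda xy.\,x,\qquad \langle a,b\rangle=(\lambda xyz.\,zxy)\,a\,b,\qquad v_0=v\,\mathsf k,\qquad v_1=v\,(\lambda xy.\,y).$$

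Then $\langle a,b\rangle$ is always defined, $\langle a,b\rangle_0=a$ and $\langle a,b\rangle_1=b$.

**Well-pointed and local.** A function whose values all have the same name $a$ is tracked by $\mathsf ka$. So singletons are terminal, $\Gamma$ is the faithful underlying-set functor, and a right adjoint is given by $\nabla I=(I,\ i\mapsto\mathsf k)$.

Equalizers are subsets with the inherited names. Products are cartesian products with $|(x,y)|=\langle|x|,|y|\rangle$. The projections are tracked by $\lambda v.\,v_0$ and $\lambda v.\,v_1$, and the pairing of maps tracked by $r$ and $s$ is tracked by $\lambda v.\langle rv,sv\rangle$.

**$G=(A,\mathrm{id})$ is generic.** The naming function $X\to G$ is tracked by $\lambda v.\,v$. It is closed by (P2), since $r$ tracks a function $g$ into $X$ exactly when it tracks $z\mapsto|gz|$.

**$G$ is discrete.** Let $e:Y\to X$ be closed and surjective, and let $f:Y\to G$. Let $Y'$ be the set $Y$ with each $y$ renamed $|ey|$. Then $e:Y'\to X$ is a morphism, so by (P2) the identity function $Y'\to Y$ is one too. Hence $f:Y'\to G$ is tracked by some $r$, that is, $f(y)=r\,|ey|$. Since $e$ is surjective, $x\mapsto r\,|x|$ is a morphism $X\to G$, and it is the unique factorization of $f$ through $e$.

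**Weak dependent products.** Given $b:B\to J$ and $u:J\to I$, let $W$ consist of the triples $(i,\sigma,r)$ with $i\in I$, $\sigma:u^{-1}(i)\to B$ and $r\in A$ such that

$$b(\sigma j)=j\quad\text{and}\quad r\,|j|=|\sigma j|\qquad\text{for all }j\in u^{-1}(i).$$

Name such a triple $\langle|i|,r\rangle$. The projection $W\to I$ is tracked by $\lambda v.\,v_0$. The evaluation $\varepsilon((i,\sigma,r),j)=\sigma j$ is tracked by $\lambda v.\,(v_0)_1\,v_1$.

Suppose that $s$ tracks $p:Z\to I$ and that $t$ tracks a morphism $g:Z\times_IJ\to B$ over $J$. Put $e=\lambda xy.\,t\langle x,y\rangle$. Then

$$h(z)=\bigl(pz,\ g(z,-),\ e\,|z|\bigr)$$

lies in $W$. The function $h$ lies over $I$, is tracked by $\lambda v.\langle sv,ev\rangle$, and satisfies $\varepsilon(hz,j)=g(z,j)$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

We use three classical facts, which [F19] also takes as given. None concerns the reconstruction of a PCA.

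- **(E1)** $\mathbf{RT}(A)$ is a locally small topos, hence exact and locally cartesian closed [HJP].
- **(E2)** $\mathbf{RT}(A)$ is equivalent to the exact completion of $\mathbf{PAsm}(A)$. See [RR] for the effective topos and [HvO, §2.3] for the general case.
- **(E3)** An exact category is equivalent to the exact completion of a finite-limit category $\mathcal C$ if and only if it has enough projectives, these are closed under finite limits, and their full subcategory is equivalent to $\mathcal C$ ([CC]; [RR, Proposition 4.1]).

In both directions, $\mathcal C$ denotes the full subcategory of projectives of $\mathcal X$. When (2) and (3) hold, finite limits and the adjunction $\Gamma\dashv\nabla$ restrict to $\mathcal C$. So $\mathcal C$ is then local, and "closed" and "separated" mean the same in $\mathcal C$ as in $\mathcal X$.

**Sufficiency.** Assume (1)–(4). Then $G$ is discrete and generic in $\mathcal C$, and $\mathcal C$ is well-pointed by (P0). Given $b$ and $u$ in $\mathcal C$, cover the dependent product $\Pi_ub$ in $\mathcal X$ by a projective $W$. Every morphism from a projective to $\Pi_ub$ lifts to $W$, so $W$ is a weak dependent product in $\mathcal C$. Theorem A gives $\mathcal C\simeq\mathbf{PAsm}(A)$ for some PCA $A$. By (E2) and (E3), $\mathcal X\simeq\mathbf{RT}(A)$.

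**Necessity.** Let $\mathcal X\simeq\mathbf{RT}(A)$. Facts (E1)–(E3) give (1), (2) and $\mathcal C\simeq\mathbf{PAsm}(A)$. By Theorem A and (P0), $\mathcal C$ is well-pointed and local, with a separated discrete generic object $G$. It remains to extend the adjunction, and the discreteness of $G$, from $\mathcal C$ to $\mathcal X$.

*The adjunction.* Let $X\in\mathcal X$ and let $k:\Gamma X\to I$ be a function. Take a projective cover $q:Q\to X$ and a projective cover $R$ of its kernel pair, so that $q$ is the coequalizer of $R\rightrightarrows Q$. By (P1), $k\circ\Gamma q$ is a morphism $Q\to\nabla I$. Its two composites with $R\rightrightarrows Q$ agree on points, hence are equal. So it descends to $h:X\to\nabla I$.

Since $1$ is projective, $\Gamma q$ is surjective, and therefore $\Gamma h=k$. This equation determines $hq$, and hence $h$. Thus $\nabla$ is right adjoint to $\Gamma$ on all of $\mathcal X$, which proves (3).

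*Discreteness.* Let $e:Y\to X$ be closed in $\mathcal X$ with $\Gamma e$ surjective, and let $f:Y\to G$. As $e$ is a pullback of $\nabla\Gamma e$, it has two properties:

- It has a section $s$, because $\Gamma e$ has one.
- Its fibre over a point $x$ is $\nabla I$, where $I=(\Gamma e)^{-1}(x)\neq\emptyset$, because $\nabla$ preserves limits.

The morphism $\nabla I\to1$ lies in $\mathcal C$, is surjective on points, and is closed by (P1) and (P2). Since $G$ is discrete in $\mathcal C$, $f$ is constant on each fibre. Hence $fse$ and $f$ agree on points, and they are equal because $G$ is separated. So $f$ factors through $e$, uniquely since $e$ is split epic. This proves (4). ∎

## References

- **[CC]** A. Carboni, R. Celia Magno, *The free exact category on a left exact one*, J. Austral. Math. Soc. Ser. A 33 (1982).
- **[CH]** J. R. B. Cockett, P. J. W. Hofstra, *Introduction to Turing categories*, Ann. Pure Appl. Logic 156 (2008).
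- **[CR]** A. Carboni, G. Rosolini, *Locally cartesian closed exact completions*, J. Pure Appl. Algebra 154 (2000).
- **[F14]** J. Frey, *A fibrational study of realizability toposes*, PhD thesis, Université Paris Diderot; arXiv:1403.3672.
- **[F19]** J. Frey, *Characterizing partitioned assemblies and realizability toposes*, J. Pure Appl. Algebra 223 (2019); arXiv:1404.6997.
- **[F24]** J. Frey, *Uniform preorders and partial combinatory algebras*, arXiv:2403.17340.
- **[H]** P. J. W. Hofstra, *All realizability is relative*, Math. Proc. Cambridge Philos. Soc. 141 (2006).
- **[HJP]** J. M. E. Hyland, P. T. Johnstone, A. M. Pitts, *Tripos theory*, Math. Proc. Cambridge Philos. Soc. 88 (1980).
- **[HRR]** J. M. E. Hyland, E. P. Robinson, G. Rosolini, *The discrete objects in the effective topos*, Proc. London Math. Soc. 60 (1990).
- **[HvO]** P. Hofstra, J. van Oosten, *Ordered partial combinatory algebras*, Math. Proc. Cambridge Philos. Soc. 134 (2003).
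- **[RR]** E. Robinson, G. Rosolini, *Colimit completions and the effective topos*, J. Symbolic Logic 55 (1990).
- **[S]** W. P. Stekelenburg, *Realizability Categories*, PhD thesis, Utrecht University, 2013; arXiv:1301.2134.
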